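\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{citedresult}[theorem]{Cited result}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\LS}{\mathbb S}
\newcommand{\UU}{\mathcal U}
\newcommand{\ff}[1]{(\!\langle #1\rangle\!)}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\Bas}{\operatorname{Bas}}
\newcommand{\WP}{\operatorname{WP}}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\title{First-Order Rigidity and Arithmetic\\for Free Skew Fields}
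\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the elementary equivalence versus isomorphism problem for
division rings. We prove that the free skew field of finite rank
$n\geq2$ over any field $k$ is bi-interpretable with the weak
second-order structure of $k$. One first-order sentence recognizes the
free skew fields of rank $n$ among all division rings finitely generated
over their centers. When $k$ is finitely generated, the free skew field
is bi-interpretable with $\Z$, and a single sentence distinguishes it
from every other finitely generated division ring.

These results follow from a theorem on field coproducts. If $A\neq k$ is
any finitely generated division $k$-algebra, then first-order logic and
weak second-order logic define the same relations in the coproduct of
$A$ and $k(t)$. Such a coproduct is characterized by one sentence
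whenever $k$ is finitely generated and the word problem of $A$ is
arithmetical. We also construct continuum many elementarily equivalent,
pairwise non-isomorphic coproducts of this form. Thus the problem has a
negative answer for finitely generated division rings in general.
\end{abstract}

\section{Introduction}

The free skew field
\[
k\ff{x_1,\ldots,x_n}
\]
is the universal division ring of fractions of the free associative
algebra $k\langle x_1,\ldots,x_n\rangle$ over a field $k$. It was
constructed by Amitsur \cite{Amitsur} and Cohn \cite{CohnSF,CohnFIR}, and
its elements are the noncommutative rational functions. For $n\geq2$ it
belongs to the family of field coproducts $A\circ_k k(t)$, where $A\neq k$
is a division $k$-algebra.

\begin{definition}
A division ring is \emph{finitely generated} if some finite subset lies
in no proper division subring. Finite generation over a central subfield
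is defined in the same way. A finitely generated division ring $D$ is
\emph{first-order rigid} if every finitely generated division ring
elementarily equivalent to $D$ is isomorphic to $D$. It is
\emph{quasi-finitely axiomatizable}, or QFA, if one sentence true in $D$
already has this effect.
\end{definition}

The elementary equivalence versus isomorphism problem, formulated by Pop
\cite{Pop}, asks whether finitely generated commutative fields are
first-order rigid among such fields. Rumely's work \cite{Rumely} covers
global fields. Dittmann and Pop \cite{DP} characterized each finitely
generated field by one sentence and proved that the infinite ones are
bi-interpretable with $\Z$. In characteristic two and dimension greater
than three they assume resolution of singularities. There are parallel
theorems for finitely generated commutative rings \cite{AKNS} and for
commutative algebras over many base rings \cite{DFI}.

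The closest noncommutative results are those of Kharlampovich and
Myasnikov on free associative algebras and on group algebras of free
groups \cite{KMassoc,KMgroupalg}; see also \cite{KMS}. Over an infinite
field, first-order logic in these algebras is as strong as weak
second-order logic. The proofs rely on divisibility in polynomial and
Laurent polynomial centralizers, and a division ring has no nontrivial
divisibility. We know of no earlier rigidity or bi-interpretability
theorem for a division ring of infinite dimension over its center.

All formulas below are in the language of rings unless another language
is indicated, and $[a,b]=ab-ba$. For a ring $E$, the \emph{list
superstructure} $\LS(E)$ has three sorts: the ring $E$, the semiring
$\N$, and the set of finite sequences in $E$, together with the length
and the entries of a sequence. Its first-order formulas, which we call
\emph{list formulas}, express the weak second-order logic of $E$.
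Following \cite{KMS}, we call $E$ \emph{rich} if it is bi-interpretable
with $\LS(E)$. Bi-interpretability means mutual interpretability with
definable isomorphisms for both composites; parameters are allowed.

Our main technical result, Theorem~\ref{thm:sequences}, codes all finite
sequences of elements of $D=A\circ_k k(t)$ by fixed formulas. Here $k$ is
arbitrary and $A\neq k$ is finitely generated over $k$. The main
difficulty is that an element of $D$ may involve all the generators, so
no unused generator is available to separate the entries of a sequence.
In Section~\ref{sec:endo} we show that the endomorphism which fixes $A$
and sends $t$ to $t^2$ is definable. Its image omits the conjugate
$tAt^{-1}$. In Section~\ref{sec:sequences} an element of this conjugate
is used to store the entries modulo a definable space of commutators.

Section~\ref{sec:rigidity} shows that finitely many axioms force this
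coding to be standard in every division ring finitely generated over its
center (Theorem~\ref{thm:transfer}). In particular, $D$ is rich. If $k$
is finitely generated and $A$ has arithmetical word problem, then $D$ is
QFA, prime, and bi-interpretable with $\Z$ (Theorem~\ref{thm:qfa}).

In Section~\ref{sec:free} we specialize to free skew fields of finite
rank $n\geq2$. Theorem~\ref{thm:bases} gives a formula, independent of
$k$, which defines the set of free bases. It also gives a sentence
characterizing freeness of rank $n$ among division rings finitely
generated over their centers. By Theorem~\ref{thm:bi}, the free skew
field is bi-interpretable with $\LS(k)$, and it is QFA when $k$ is
finitely generated. Free groups behave in the opposite way, since all
nonabelian free groups have the same theory \cite{KMfree,Sela}.

Finally, Section~\ref{sec:nonrigid} gives continuum many finitely
generated division rings $A\circ_\Q\Q(t)$ with a common elementary
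theory. Hence the hypothesis on the word problem in
Theorem~\ref{thm:qfa} cannot be omitted, and the noncommutative form of
Pop's problem has a negative answer in general.

\section{Coproducts and derivations}\label{sec:coproducts}

Algebras, homomorphisms, derivations and unmarked tensor products are
taken over $k$. The field $k$ acts in the same way on both sides of a
bimodule. For an algebra $B$, we regard $B\otimes B$ as a bimodule by
$b(u\otimes u')b'=bu\otimes u'b'$.

\subsection{Universal division rings}

An $N\times N$ matrix over a ring is \emph{full} if it is not the product
of an $N\times(N-1)$ matrix and an $(N-1)\times N$ matrix. A matrix which
becomes invertible over some division ring is full. The algebras in the
next statement are free ideal rings; see \cite[Chapter 5]{CohnSF} and
\cite[Sections 7.1 and 7.5]{CohnFIR}.

\begin{citedresult}[Cohn]\label{cited:cohn}
Let $R$ be a free associative $k$-algebra, or the coproduct of a family
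of division algebras in the category of $k$-algebras. Then $R$ embeds in
a division algebra $\UU(R)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every full matrix over $R$ is invertible over $\UU(R)$.
\item Every homomorphism from $R$ which makes all full matrices
invertible extends uniquely to $\UU(R)$.
\item Every element of $\UU(R)$ has the form $uP^{-1}u'$, where $P$ is a
full matrix, $u$ is a row and $u'$ is a column over $R$.
\end{enumerate}
\end{citedresult}

By definition, $k\ff X=\UU(k\langle X\rangle)$. For division algebras
$A,B$, the \emph{field coproduct} is $A\circ_kB=\UU(A*_kB)$, and similarly
for larger families.

A homomorphism $R\to R'$ between two such algebras which preserves
fullness extends to an embedding $\UU(R)\to\UU(R')$. Fullness is
preserved if the homomorphism has a left inverse. It is also preserved
if some homomorphism from $R'$ to a division ring makes the images of
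all full matrices over $R$ invertible.

The next two lemmas are standard; compare \cite{BD} and \cite{CohnSF}.

\begin{lemma}\label{lem:extend}
Let $M$ be a $\UU(R)$-bimodule. Every derivation $d:R\to M$ extends
uniquely to $\UU(R)$. If $R$ is a coproduct, the derivation may be
prescribed independently on each factor.
\end{lemma}
\begin{proof}
Let $\UU(R)\ltimes M$ be the algebra $\UU(R)\oplus M$ with $M^2=0$.
Derivations correspond to homomorphisms $f\mapsto(f,df)$ into this
algebra, which proves the last assertion. A full matrix has invertible
image modulo the nilpotent ideal $M$, and hence has invertible image.
Apply (b). The first coordinate of the extension is the identity, by the
uniqueness in (b).
\end{proof}

\begin{lemma}\label{lem:freecoproduct}
For $n\geq2$ one has $k\ff{x_1,\ldots,x_n}=A\circ_kk(t)$, where $t=x_1$
and $A=k\ff{x_2,\ldots,x_n}$.
\end{lemma}
\begin{proof}
Put $X=\{x_1,\ldots,x_n\}$ and $R=A*_kk(t)$. The inclusions of
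$k\langle x_2,\ldots,x_n\rangle$ and $k[t]$ in $k\langle X\rangle$ have
left inverses. They therefore give a homomorphism $R\to k\ff X$. The
composite $k\langle X\rangle\to R\to k\ff X$ is the inclusion, so the
first map preserves fullness. The resulting embedding
$k\ff X\to\UU(R)$ is onto because its image contains $A$ and $t$.
\end{proof}

\subsection{Laurent expansions}

Until the end of Section~\ref{sec:rigidity}, $A$ is a division algebra
generated over $k$ by $a_1,\ldots,a_r$, with $a_1\notin k$, and
\[
D=A\circ_kk(t).
\]
Let $L$ be the field coproduct of copies $A_i$ of $A$, $i\in\Z$. Let
$\sigma$ be the automorphism of $L$ induced by the shift
$A_i\to A_{i+1}$. We identify $A$ with $A_0$.

\begin{lemma}\label{lem:fixed}
For $e\neq0$, the only elements of $L$ fixed by $\sigma^e$ are those
of $k$.
\end{lemma}
\begin{proof}
Suppose $\sigma^e(q)=q$. Choose $N$ so that $q$ lies in the division
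subalgebra generated by the $A_i$ with $|i|\leq N$. Let
$d:L\to L\otimes L$ be the derivation given by $da=a\otimes1-1\otimes a$
on these factors and by zero on the others. Then
$dq=q\otimes1-1\otimes q$. Applying a large power of $\sigma^{|e|}$ shows
that $q$ also lies in the division subalgebra generated by the $A_i$ with
$i>N$. Hence $dq=0$, and $q\in k$.
\end{proof}

Let $L(t;\sigma)$ be the Ore division ring of fractions of the skew
polynomial ring $L[t;\sigma]$, in which $tq=\sigma(q)t$. The following
description is due to Cohn \cite[Section 5.5]{CohnSF}.

\begin{lemma}\label{lem:ore}
One has $D=L(t;\sigma)$, with $A_i=t^iAt^{-i}$.
\end{lemma}
\begin{proof}
Let $R_0$ be the algebra coproduct of the $A_i$, and put $R=A*_kk(t)$.
Map $R_0$ to $R$ by sending $A_i$ to $t^iAt^{-i}$. The composite
$R_0\to R\to L(t;\sigma)$ is the inclusion, so $R_0\to R$ preserves
fullness. We obtain an embedding $L\to D$ under which $\sigma$ becomes
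conjugation by $t$, and hence a homomorphism $L[t;\sigma]\to D$.

Suppose its kernel is nonzero. A nonzero element of the kernel with the
fewest terms can be normalized to $1+\sum_{i>0}q_it^i$. Conjugating by
$t$ and subtracting gives $\sigma(q_i)=q_i$ for all $i$. Thus $q_i\in k$,
contrary to the transcendence of $t$ over $k$. The homomorphism
therefore extends to $L(t;\sigma)$, and its image contains $A$ and $t$.
\end{proof}

We regard $D$ as a subring of the skew Laurent series ring
$L((t;\sigma))$, and write $v(f)$ for the order of $f$ in $t$. Put
\[
z=t^2,\qquad K=L(z;\sigma^2)\subseteq D.
\]

\begin{lemma}\label{lem:K}
\begin{enumerate}[label=(\alph*)]
\item An element of $D$ commuting with $z$ lies in $k((t))$. Both $D$
and $K$ have center $k$.
\item One has $D=K\oplus Kt$. The projection $\pi:D\to K$ is a
homomorphism of $K$-bimodules.
\item For $m\geq2$ there is an endomorphism $\varphi_m$ of $D$ fixing
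$A$ pointwise and sending $t$ to $t^m$. It satisfies
$v(\varphi_m(f))=m\,v(f)$, and acts on $D\cap k((t))$ by
$f(t)\mapsto f(t^m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f=\sum q_it^i$ commutes with $z$, then $\sigma^2(q_i)=q_i$, so
$q_i\in k$. If $f$ also commutes with $a_1$, then
$q_i(\sigma^i(a_1)-a_1)=0$. Lemma~\ref{lem:fixed} gives $q_i=0$ for
$i\neq0$. This proves (a).

The series in $K$ involve only even powers of $t$, so the sum $K+Kt$ is
direct. It is a subring, since $tKt^{-1}=K$ and $t^2\in K$. Being a domain
of finite dimension over $K$, it is a division ring, and hence equals
$D$. Both summands are $K$-bimodules. This proves (b).

The map $R_0\to R_0$ sending $A_i$ to $A_{mi}$ has a left inverse, which
sends $A_i$ to $A_{\lfloor i/m\rfloor}$. It extends to an embedding
$\lambda:L\to L$ with $\lambda\sigma=\sigma^m\lambda$. Therefore
\[
\sum q_it^i\longmapsto\sum\lambda(q_i)t^{mi}
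\]
is an endomorphism of $L((t;\sigma))$. It maps $A$ and $t$ into $D$, and
its restriction to $D$ has the properties in (c).
\end{proof}

By Lemma~\ref{lem:extend}, there is a unique derivation
\[
\partial_t:D\longrightarrow D\otimes D,\qquad
\partial_tA=0,\qquad\partial_tt=1\otimes1.
\]
On the factor $k(t)$ it exists because the homomorphism
$k[t]\to D\ltimes(D\otimes D)$, $t\mapsto(t,1\otimes1)$, sends nonzero
polynomials to units.

\section{Definable endomorphisms}\label{sec:endo}

In this section and the next, definability is with the parameters
$t,a_1,\ldots,a_r$. All the formulas depend only on $r$.

\begin{lemma}\label{lem:twisted}
Let $B\subseteq D$ be the division subalgebra generated by
$b_1,\ldots,b_s$, and let $\varphi:B\to D$ be a homomorphism. Put
\[
W=\Bigl\{\sum_{j=1}^s\bigl(b_ju_j-u_j\varphi(b_j)\bigr):
u_1,\ldots,u_s\in D\Bigr\}.
\]
Then $bu-u\varphi(b)\in W$ for all $b\in B$ and $u\in D$.
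\end{lemma}
\begin{proof}
Write $\tau_b(u)=bu-u\varphi(b)$. The elements $b\in B$ with
$\tau_b(D)\subseteq W$ form a $k$-subspace containing $1$ and the $b_j$.
The identities
\[
\tau_{bc}(u)=\tau_b(cu)+\tau_c\bigl(u\varphi(b)\bigr),\qquad
\tau_{b^{-1}}(u)=-\tau_b\bigl(b^{-1}u\varphi(b)^{-1}\bigr)
\]
show that this subspace is closed under products and inverses.
\end{proof}

For $B=D$ and $\varphi=\varphi_m$, the space in the lemma is the
definable set
\[
W_m=\Bigl\{tu_0-u_0t^m+\sum_{j=1}^r[a_j,u_j]:u_0,\ldots,u_r\in D\Bigr\}.
\]
We show that it is proper by means of a twisted version of the cyclic
derivative of Rota, Sagan and Stein \cite{RSS}.

\begin{lemma}\label{lem:proper}
For every $m\geq2$, one has $t^{-1}a_1t\notin W_m$.
\end{lemma}
\begin{proof}
Write $\varphi=\varphi_m$. Define $k$-linear maps
\[
\mu:D\otimes D\to D,\quad\mu(u\otimes u')=u'\varphi(u),\qquad
\delta=\mu\circ\partial_t:D\to D.
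\]
For $b\in D$ and $T\in D\otimes D$ we have $\mu(bT)=\mu(T\varphi(b))$.
The Leibniz rule therefore gives
\[
\delta\bigl(bu-u\varphi(b)\bigr)
=\mu\bigl((\partial_tb)u\bigr)-\mu\bigl(u\,\partial_t\varphi(b)\bigr).
\]
This vanishes for $b\in A$. Since
$\partial_tt^m=\sum_{i=0}^{m-1}t^i\otimes t^{m-1-i}$, the case $b=t$ shows
that every element of $\delta(W_m)$ has the form
\begin{equation}\label{eq:deltaW}
u-\sum_{i=0}^{m-1}t^{m-1-i}\varphi(u)t^{mi},\qquad u\in D.
\end{equation}

Let $u\neq0$ and $s=v(u)$. The summand with index $i$ has order
$ms+(m-1)(i+1)$, so the sum has order $ms+m-1$. If $s\geq-1$, then
\eqref{eq:deltaW} has order at least $-1$. If $s\leq-2$, then $ms+m-1<s$,
and the order of \eqref{eq:deltaW} is congruent to $-1$ modulo $m$. In
particular, no element of $\delta(W_m)$ has order $-m$.

On the other hand,
\[
\partial_t(t^{-1}a_1t)=t^{-1}a_1\otimes1-t^{-1}\otimes t^{-1}a_1t,
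\]
and consequently
\[
\delta(t^{-1}a_1t)=t^{-m}a_1-t^{-1}a_1t^{1-m}
=\bigl(\sigma^{-m}(a_1)-\sigma^{-1}(a_1)\bigr)t^{-m}.
\]
The coefficient is nonzero by Lemma~\ref{lem:fixed}. This element has
order $-m$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:endo}
For fixed $m\geq2$, the endomorphism $\varphi_m$ is definable:
\[
g=\varphi_m(f)\quad\Longleftrightarrow\quad\forall u\;(fu-ug\in W_m).
\]
\end{proposition}
\begin{proof}
The forward implication is Lemma~\ref{lem:twisted}. If the right side
holds, subtracting $fu-u\varphi_m(f)$ gives $u(\varphi_m(f)-g)\in W_m$ for
all $u$. Thus $W_m$ contains the left ideal generated by
$\varphi_m(f)-g$. By Lemma~\ref{lem:proper}, this left ideal is zero.
\end{proof}

\begin{corollary}\label{cor:powers}
The set $I=\{z^i:i\in\Z\}$ is definable.
\end{corollary}
\begin{proof}
It suffices to define the powers of $t$. They satisfy
\[
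f\neq0,\qquad ft=tf,\qquad\varphi_2(f)=f^2,\qquad\varphi_3(f)=f^3.
\]
Conversely, let $f$ satisfy these conditions. Then $f\in k((t))$, and
$f(t^m)=f(t)^m$ for $m=2,3$. The leading coefficient $c$ satisfies
$c=c^2$, so $c=1$. Suppose
\[
f=t^i(1+\varepsilon t^e+\cdots),\qquad e\geq1,\quad\varepsilon\neq0,
\]
where the omitted terms have higher order. The coefficient of $t^{mi+e}$
is zero in $f(t^m)$ and is $m\varepsilon$ in $f^m$. Hence
$2\varepsilon=3\varepsilon=0$, a contradiction.
\end{proof}

\section{Arithmetic and finite sequences}\label{sec:sequences}

\begin{theorem}\label{thm:sequences}
The ring structure transported from $\Z$ to $I$ by $i\mapsto z^i$ is
definable. There is a definable partial function $\beta:D^3\to D$ with
the following property. For every finite sequence $f_0,\ldots,f_{N-1}$ in
$D$ there are $U,V\in D$ such that
\[
\beta(U,V,z^i)=f_i\qquad(0\leq i<N).
\]
The formulas have parameters $t,a_1,\ldots,a_r$ and depend only on $r$.
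\end{theorem}

In the proof we write
\[
\varphi=\varphi_2,\qquad w=ta_1t^{-1}\in A_1\setminus k.
\]
The image $\varphi(D)$ is generated by $A_0$ and $z$, whereas $K$ is
generated by $A_0$, $z$ and $A_1$.

\subsection{A derivation on the subring of index two}

\begin{lemma}\label{lem:partial}
There is a derivation $\partial:K\to K\otimes K$ which vanishes on
$\varphi(D)$ and satisfies $\partial a=a\otimes1-1\otimes a$ for
$a\in A_1$.
\end{lemma}
\begin{proof}
Put $T_i=z^i\otimes z^{-i}$. Define $\partial$ to be zero on $A_{2i}$,
and put $\partial a=aT_i-T_ia$ for $a\in A_{2i+1}$. By
Lemma~\ref{lem:extend}, this gives a derivation of $L$. Since
$T_{i+1}=zT_iz^{-1}$, the identity
\[
\partial(zqz^{-1})=z(\partial q)z^{-1}
\]
holds on each $A_j$, and hence on $L$. Thus $q\mapsto(q,\partial q)$ and
$z\mapsto(z,0)$ define a homomorphism
$L[z;\sigma^2]\to K\ltimes(K\otimes K)$. It sends nonzero elements to
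units, so it extends to $K$. The kernel of the resulting derivation is a
division subalgebra containing $A_0$ and $z$.
\end{proof}

Let $C=\ker\partial$. Then $\varphi(D)\subseteq C$ and $w\notin C$.

\begin{lemma}\label{lem:inclusion}
Let $b,g\in C$. There is $u\in D$ with $[g,w]=[b,u]$ if and only if
$g\in k(b)$. In particular, an element of $C$ commuting with $w$ belongs
to $k$.
\end{lemma}
\begin{proof}
Put $B=k(b)$. Sufficiency follows from Lemma~\ref{lem:twisted}, applied
to the inclusion of $B$ in $D$.

Suppose $[g,w]=[b,u]$. After applying $\pi$, we may assume $u\in K$.
Consider the map
\[
\nu:K\otimes K\longrightarrow K\otimes_BK,\qquad
\nu(y\otimes y')=y'\otimes y.
\]
It satisfies $\nu(bT)=\nu(Tb)$, and so it annihilates
$\partial[b,u]=b(\partial u)-(\partial u)b$. Since
\[
\partial[g,w]=gw\otimes1-g\otimes w-w\otimes g+1\otimes wg,
\]
we obtain
\begin{equation}\label{eq:tensor}
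1\otimes gw-g\otimes w-w\otimes g+wg\otimes1=0
\quad\text{in }K\otimes_BK.
\end{equation}
Assume $g\notin B$. The elements $1,g\in C$ are right linearly
independent over $B$, and $1,w$ are right linearly independent over $C$.
Hence $1,g,w,wg$ are right linearly independent over $B$. This
contradicts \eqref{eq:tensor}. For the last assertion take $b=1$.
\end{proof}

\subsection{Multiplication of exponents}

We define divisibility by commutators and then recover multiplication.
This device, with multiplicative commutators, is used for groups of
cohomological dimension two in \cite[Section 6]{KMonerel}.

\begin{lemma}\label{lem:arithmetic}
For $i,j\in\Z$,
\[
j\mid i\quad\Longleftrightarrow\quad\exists u\;\bigl([z^i,w]=[z^j,u]\bigr).
\]
The ring structure of $\Z$ on $I$ is definable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inclusion}, the right side says that $z^i\in k(z^j)$.
Comparison of orders shows that this is equivalent to $j\mid i$.

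The product of $D$ gives addition of exponents, and the parameter $z$
represents $1$. Thus $(\Z,+,\mid,0,1)$ is definable on $I$.
Multiplication is definable in this structure, by the method of Julia
Robinson \cite{JR}. Explicitly, least common multiples up to sign are
definable from divisibility. One has $y=i^2+i$ exactly when $y$ is a
least common multiple of $i,i+1$ and $y-2i$ is a least common multiple of
$i,i-1$. This defines squaring, and $2ij=(i+j)^2-i^2-j^2$.
\end{proof}

\subsection{Interpolation modulo commutators}

The division algebra $K$ is generated by the finite set
\[
Y=\{z,\ a_1,\ldots,a_r,\ ta_1t^{-1},\ldots,ta_rt^{-1}\}.
\]
Define
\[
J=\Bigl\{\sum_{y\in Y}[y,u_y]:u_y\in D\Bigr\}.
\]
This is a definable subspace. By Lemma~\ref{lem:twisted}, it contains
$[b,u]$ for all $b\in K$ and $u\in D$.

\begin{lemma}\label{lem:injective}
If $f\in D$ and $w\varphi(f)\in J$, then $f\in k$.
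\end{lemma}
\begin{proof}
Put $g=\varphi(f)$. Applying $\pi$, write $wg=\sum_y[y,u_y]$ with
$u_y\in K$. Let $\mu_0(u\otimes u')=u'u$ and
$\delta_0=\mu_0\circ\partial$. As in the proof of Lemma~\ref{lem:proper},
\[
\delta_0[y,u]=\mu_0\bigl((\partial y)u\bigr)-\mu_0(u\,\partial y).
\]
Both terms vanish if $y\in A_0$ or $y=z$. Both equal $uy-yu$ if
$y\in A_1$. Therefore
\[
0=\delta_0(wg)=\mu_0(w\otimes g-1\otimes wg)=gw-wg.
\]
Lemma~\ref{lem:inclusion} gives $g\in k$. Since $\varphi$ is injective
and fixes $k$, we have $f\in k$.
\end{proof}

\begin{lemma}\label{lem:interpolation}
For arbitrary $g_0,\ldots,g_{N-1}\in D$ there is $U\in D$ such that
\[
z^iU-g_i\in J\qquad(0\leq i<N).
\]
\end{lemma}
\begin{proof}
The ring $K$ is a simple module over $K\otimes K^{\mathrm{op}}$. Its
endomorphism ring is the center of $K$, which is $k$. The powers of $z$
are linearly independent over $k$. By the Jacobson density theorem, for
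each $l<N$ there are finitely many $b_{lh},c_{lh}\in K$ such that, for
$0\leq i<N$,
\[
\sum_hb_{lh}z^ic_{lh}=
\begin{cases}1,&i=l,\\0,&i\neq l.\end{cases}
\]
Put $U=\sum_{l,h}c_{lh}g_lb_{lh}$. Modulo $J$, the factor $b_{lh}$ may be
moved from the right end of a product to the left end. Hence
\[
z^iU\equiv\sum_{l,h}b_{lh}z^ic_{lh}g_l=g_i\pmod J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequences}]
The first assertion is Lemma~\ref{lem:arithmetic}. Define
\[
\beta(U,V,s)=f\quad\Longleftrightarrow\quad
sU-w\varphi(f)\in J\ \land\ sV-w\varphi(ft)\in J.
\]
This is first-order by Proposition~\ref{prop:endo}. If $f$ and $f'$ both
satisfy the condition, Lemma~\ref{lem:injective} puts both $f-f'$ and
$(f-f')t$ in $k$. Hence $f=f'$, and $\beta$ is a partial function. Given
$f_0,\ldots,f_{N-1}$, obtain $U$ and $V$ by applying
Lemma~\ref{lem:interpolation} to the sequences $w\varphi(f_i)$ and
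$w\varphi(f_it)$.
\end{proof}

\section{Weak second-order logic and rigidity}\label{sec:rigidity}

\subsection{The admissible parameters}

The formulas of Theorem~\ref{thm:sequences} can be read in any division
ring $E$, with any tuple $p\in E^{r+1}$ in place of $(t,a_1,\ldots,a_r)$.
Let $N_p$ be the set given by the formula for the nonnegative part of
$I$, that is, for the sums of four squares in the ring $I$. We use the
usual arithmetic notation on $N_p$. A \emph{code of length $\ell\in N_p$}
is a triple $(U,V,\ell)$ such that $\beta(U,V,i)$ has a value for every
$i\in N_p$ with $i<\ell$. These values are its \emph{entries}.

Call a code a \emph{computation} if each entry is central, or is a
coordinate of $p$, or is the sum or product of two earlier entries, or is
the inverse of an earlier entry. Let $\Comp(e,\ell)$ say that $e$ occurs
in a computation of length at most $\ell$. Let $\Theta_r(p)$ be the
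conjunction of the following first-order conditions.
\begin{enumerate}[label=(A\arabic*)]
\item The first coordinate of $p$ is nonzero, and $N_p$ is the
nonnegative part of a discretely ordered commutative ring.
\item The relation $\beta$ is a partial function. For each code of length
$\ell$ and each $e\in E$, some code of length $\ell+1$ has the same first
$\ell$ entries and has last entry $e$.
\item Every $e$ satisfies $\Comp(e,\ell)$ for some $\ell$. Every central
$e$ satisfies $\Comp(e,1)$.
\item If $\Comp(e,\ell)$ and $\Comp(e',\ell)$, then $\Comp(f,2\ell+1)$
holds for $f=e+e'$, for $f=ee'$ and, when $e\neq0$, for $f=e^{-1}$.
\item For every $\ell$ there is $e$ with $\neg\Comp(e,\ell)$.
\end{enumerate}

The use of finite generation to exclude nonstandard integers in the next
proof goes back to Khelif \cite{Khelif}; see also
\cite[Theorem 7.14]{Nies}.

\begin{theorem}\label{thm:transfer}
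\begin{enumerate}[label=(\alph*)]
\item The division ring $D=A\circ_kk(t)$ satisfies
$\Theta_r(t,a_1,\ldots,a_r)$.
\item Let $E$ be a division ring finitely generated over its center, and
suppose $E\models\Theta_r(p)$. Then $N_p\cong\N$, and the codes represent
exactly the finite sequences in $E$. They give an interpretation of
$\LS(E)$ in $E$ which is the identity on the ring sort.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Conditions (A1)--(A4) follow from Theorem~\ref{thm:sequences}, since
$D$ is generated by its center and the parameters. For (A5), let
$\rho(f)$ be the least number of simple tensors whose sum is
$\partial_tf$. The Leibniz rule gives
\[
\rho(f+g),\ \rho(fg)\leq\rho(f)+\rho(g),\qquad\rho(f^{-1})=\rho(f).
\]
Central elements and parameters have $\rho\leq1$. Hence $\Comp(e,\ell)$
implies $\rho(e)\leq2^\ell$. On the other hand, the tensor
$\partial_tt^N=\sum_{i<N}t^i\otimes t^{N-1-i}$ has rank $N$, because the
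powers of $t$ are linearly independent over $k$. This proves (A5).

(b) Let $e_1,\ldots,e_s$ generate $E$ over its center, and suppose that
$N_p$ contains a nonstandard element. By (A1) and (A3), there is a
nonstandard $\ell$ such that $\Comp(e,\ell)$ holds for all the $e_j$ and
for all central $e$. Every element $e\in E$ is obtained from these in a
finite number $d$ of steps, each taking sums, products or inverses.
Induction on $d$, using (A4), gives $\Comp(e,3^d\ell)$. Since $3^d<\ell$,
we have $\Comp(e,\ell^2)$ for every $e\in E$. This contradicts (A5).

Thus $N_p\cong\N$, and every code represents a finite sequence. Starting
from a code of length zero, (A2) produces a code for each finite
sequence. Two codes are identified when their lengths and entries agree,
and this condition is first-order.
\end{proof}

Let $\psi(y)$ be a list formula whose free variables belong to the ring
sort. Let $\psi^p(y)$ be its translation under this interpretation, and
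put
\[
\psi^*(y):=\exists p\;\bigl(\Theta_r(p)\land\psi^p(y)\bigr).
\]
For every division ring $E$ finitely generated over its center, and every
tuple $e$ in $E$, Theorem~\ref{thm:transfer} gives
\begin{equation}\label{eq:transfer}
E\models\psi^*(e)\quad\Longleftrightarrow\quad
E\models\exists p\,\Theta_r(p)\ \text{ and }\ \LS(E)\models\psi(e).
\end{equation}

\begin{corollary}\label{cor:rich}
The division ring $D$ is rich. Every relation on $D$ defined by a list
formula is definable in $D$ without parameters. If $E\equiv D$ and $E$ is
finitely generated over its center, then $\LS(E)\equiv\LS(D)$.
\end{corollary}
\begin{proof}
The last two assertions follow from \eqref{eq:transfer}. For the first,
interpret $D$ in $\LS(D)$ as the ring sort. The composite interpretation
of $D$ in itself is the identity. The isomorphism from $\LS(D)$ to its
copy sends $i\in\N$ to $z^i$ and a sequence to the class of its codes.
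Both maps are definable in $\LS(D)$.
\end{proof}

For example, for fixed $s$, one formula defines membership in the
division subalgebra generated by an arbitrary $s$-tuple in $D$. The same
is true for the subring and for the multiplicative subgroup generated by
the tuple.

\subsection{Characterization by one sentence}

Fix a G\"odel numbering of the terms in $+,-,\cdot,{}^{-1},0,1$, with the
convention $0^{-1}=0$. If a tuple $b$ generates a division ring $B$, its
\emph{word problem} $\WP(B,b)$ is the set of numbers of the terms which
vanish at $b$. It determines the pair $(B,b)$ up to isomorphism, and its
Turing degree is independent of $b$. A set of natural numbers is
\emph{arithmetical} if it is definable in $(\N,+,\cdot)$.

\begin{lemma}\label{lem:wp}
Suppose that $k$ is generated as a field by a finite tuple $c$, and put
$b=(c,a_1,\ldots,a_r)$. Then $\WP(D,(b,t))$ is arithmetical in
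$\WP(A,b)$. The defining formula depends only on the lengths of the
tuples.
\end{lemma}
\begin{proof}
Use $\WP(A,b)$ as an oracle. Name the elements of $A$ by terms in $b$,
and the elements of $k(t)$ by quotients of polynomials whose coefficients
are terms in $c$. Equality and the operations in both factors are then
computable. The ring $R=A*_kk(t)$ is presented by these names, subject to
the addition and multiplication tables and the identification of the two
copies of $k$. Thus equality in $R$ is computably enumerable in the
oracle, and fullness of a matrix is arithmetical in it.

By Cited result~\ref{cited:cohn}, the ring $D$ is presented by adjoining
to $R$ the entries of an inverse for each full matrix. Equality of ring
words in these generators is therefore arithmetical in the oracle. With
this equality relation available, a term can be converted to a ring word
by recursion: the inverse of a nonzero word is found by search. No step
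depends on the particular algebra $A$.
\end{proof}

\begin{theorem}\label{thm:qfa}
Let $k$ be a finitely generated field, and let $A\neq k$ be a finitely
generated division $k$-algebra with arithmetical word problem. Then
$D=A\circ_kk(t)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item One sentence characterizes $D$ up to isomorphism among all division
rings finitely generated over their centers. In particular, $D$ is QFA.
\item Every orbit of $\operatorname{Aut}(D)$ on finite tuples is
definable without parameters. Hence $D$ is prime and homogeneous.
\item The ring $D$ is bi-interpretable with $\Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $d$ be a generating tuple of $D$. By Lemma~\ref{lem:wp}, the set
$\WP(D,d)$ is arithmetical. The value of the term with a given number at
a given tuple is definable by a list formula, using the sequence of
values of its subterms. There is therefore a list formula $\chi(y)$
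saying that every element is the value of a term at $y$, and that the
terms vanishing at $y$ are precisely those in $\WP(D,d)$. For any
division ring $E$, one has $\LS(E)\models\chi(e)$ if and only if
$d\mapsto e$ extends to an isomorphism $D\to E$.

By \eqref{eq:transfer}, the sentence $\exists y\,\chi^*(y)$ proves (a).
Every tuple in $D$ has the form $\tau(d)$ for a tuple of terms $\tau$.
Its orbit is defined by $\exists y\,(\chi^*(y)\land x=\tau(y))$. Thus $D$
is a countable atomic model, which proves (b).

For (c), interpret $D$ in $\Z$ by the numbers of terms, identifying two
terms when their difference lies in $\WP(D,d)$. Interpret $\Z$ in $D$ on
$I$. The isomorphism for the composite in $D$ sends $z^i$ to the value at
$d$ of the term with number $i$. It is definable by
Corollary~\ref{cor:rich}. The isomorphism for the composite in $\Z$ sends
$i$ to the class of a computable term for $z^i$, and is arithmetical.
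\end{proof}

\begin{corollary}
Every finitely generated division ring with arithmetical word problem
embeds in a QFA division ring.
\end{corollary}
\begin{proof}
Let $k$ be the prime field. Take for $A$ the given division ring, or
$k(x)$ if the given ring is $k$, and apply Theorem~\ref{thm:qfa}.
\end{proof}

\section{Free skew fields}\label{sec:free}

Fix $n\geq2$ and put $X=\{x_1,\ldots,x_n\}$. By
Lemma~\ref{lem:freecoproduct}, the preceding sections apply to $k\ff X$
with $r=n-1$. A tuple $e\in E^n$ is a \emph{free basis} of a division
ring $E$ with center $k'$ if $x_i\mapsto e_i$ extends to a
$k'$-isomorphism $k'\ff X\to E$.

We code an element of $k\langle X\rangle$ by its sequence of
coefficients, relative to a fixed computable enumeration of the
monomials. A matrix over $k\langle X\rangle$ is coded by its dimensions
and one such sequence, using a computable pairing of indices. Equality,
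sums and products of matrices are definable in $\LS(k)$ by formulas
independent of $k$. So is fullness, since a factorization is given by two
finite matrices.

\begin{theorem}\label{thm:bases}
There is a formula $\Bas_n(y_1,\ldots,y_n)$ which defines the set of free
bases of length $n$ in every division ring $E$ finitely generated over
its center. Consequently, $E$ satisfies
\[
\Phi_n:=\exists y_1\cdots\exists y_n\;\Bas_n(y_1,\ldots,y_n)
\]
if and only if $E$ is a free skew field of rank $n$ over its center.
\end{theorem}
\begin{proof}
The center $k'$ of $E$ is definable, and evaluation of a coded polynomial
at a tuple in $E$ is definable in $\LS(E)$. Hence there is a list formula
$\psi(y)$ expressing the following two conditions:
\begin{enumerate}[label=(\roman*)]
\item every element is obtained from $y$ and $k'$ by a finite sequence of
sums, products and inversions;
\item every full matrix over $k'\langle X\rangle$ is invertible at $y$.
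\end{enumerate}
By Cited result~\ref{cited:cohn}, condition (ii) says that evaluation at
$y$ extends to an embedding $k'\ff X\to E$. Condition (i) says that the
embedding is onto. Thus $\psi$ defines the free bases.

Put $\Bas_n=\psi^*$, with $r=n-1$. By \eqref{eq:transfer}, every tuple
satisfying $\Bas_n$ is a free basis. Conversely, a free basis satisfies
$\Theta_{n-1}$ by Theorem~\ref{thm:transfer}(a). It then satisfies
$\Bas_n$ by \eqref{eq:transfer}.
\end{proof}

\begin{theorem}\label{thm:bi}
For every field $k$, the free skew field $D=k\ff X$ is bi-interpretable
with $\LS(k)$. The formulas depend only on $n$, and any tuple satisfying
$\Bas_n$ may serve as the parameters. If $k$ is finitely generated, then
$D$ is QFA, prime, homogeneous, and bi-interpretable with $\Z$.
\end{theorem}
\begin{proof}
We first interpret $D$ in $\LS(k)$. Represent its elements by the triples
$(u,P,u')$ of Cited result~\ref{cited:cohn}(c). Sums and products are
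given by
\begin{align*}
u_1P_1^{-1}u_1'+u_2P_2^{-1}u_2'
&=\begin{pmatrix}u_1&u_2\end{pmatrix}
\begin{pmatrix}P_1&0\\0&P_2\end{pmatrix}^{-1}
\begin{pmatrix}u_1'\\u_2'\end{pmatrix},\\
u_1P_1^{-1}u_1'\cdot u_2P_2^{-1}u_2'
&=\begin{pmatrix}u_1&0\end{pmatrix}
\begin{pmatrix}P_1&-u_1'u_2\\0&P_2\end{pmatrix}^{-1}
\begin{pmatrix}0\\u_2'\end{pmatrix}.
\end{align*}
The block matrices are invertible over $D$, and hence full. Taking the
Schur complement shows that
\[
uP^{-1}u'=0\quad\Longleftrightarrow\quad
\begin{pmatrix}P&u'\\u&0\end{pmatrix}\text{ is not full}.
\]
Equality of the represented elements is therefore definable. This gives
an interpretation without parameters, by formulas independent of $k$.

In the other direction, fix a free basis. Interpret $\LS(k)$ in $D$ by
restricting the interpretation of Theorem~\ref{thm:transfer} to the
center and to sequences of central elements.

The isomorphism for the composite in $D$ sends a coded triple $(u,P,u')$
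to the value of $uP^{-1}u'$ at the chosen basis. A list formula expresses
this value: it equals $u\xi$ for the column $\xi$ with $P\xi=u'$. Thus the
isomorphism is definable in $D$.

For the composite in $\LS(k)$, identify the chosen basis with $X$. The
isomorphism sends $c\in k$ to the class of $(c,1,1)$, and $i\in\N$ to the
class of $(x_1^{2i},1,1)$. It sends a sequence to the class of the codes
whose length and entries are the images of its own length and entries.
These maps are definable in $\LS(k)$.

Suppose finally that $k$ is finitely generated. The finitely generated
field $k(x_n)$ has solvable word problem.
Lemmas~\ref{lem:freecoproduct} and~\ref{lem:wp} show, by induction, that
$k\ff{x_2,\ldots,x_n}$ has arithmetical word problem. Apply
Theorem~\ref{thm:qfa}.
\end{proof}

\begin{corollary}
Let $k$ be any field, and let $E$ be a division ring finitely generated
over its center $k'$. Then
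\[
E\equiv k\ff X\quad\Longleftrightarrow\quad
E\cong k'\ff X\ \text{ and }\ \LS(k')\equiv\LS(k).
\]
\end{corollary}
\begin{proof}
If $E\equiv k\ff X$, then $E\models\Phi_n$, and Corollary~\ref{cor:rich}
gives $\LS(k')\equiv\LS(k)$. The converse follows from the uniform
interpretation of $k\ff X$ in $\LS(k)$.
\end{proof}

\section{Division rings which are not first-order rigid}
\label{sec:nonrigid}

We adapt the zero--one argument introduced by Osin for groups
\cite{Osin}. A similar shift on central extensions of wreath products is
used in \cite{KMO}.

\begin{theorem}\label{thm:nonrigid}
There are continuum many pairwise non-isomorphic, elementarily equivalent
division rings of the form $A\circ_\Q\Q(t)$, each generated by four
elements.
\end{theorem}
\begin{proof}
For $\varepsilon\in\{1,-1\}^\Z$, let $\Lambda_\varepsilon$ be the
$\Q$-algebra with invertible generators $s,x_i,y_i$, $i\in\Z$, and
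relations
\begin{gather*}
x_ix_j=x_jx_i,\qquad y_iy_j=y_jy_i,\qquad
x_iy_j=\varepsilon_{j-i}\,y_jx_i,\\
sx_is^{-1}=x_{i+1},\qquad sy_is^{-1}=y_{i+1}.
\end{gather*}
The algebra defined by the first line is a directed union of iterated
skew Laurent extensions of $\Q$, and hence is an Ore domain. The algebra
$\Lambda_\varepsilon$ is a skew Laurent extension of it, and is again an
Ore domain. Let $A_\varepsilon$ be its division ring of fractions, and put
\[
D_\varepsilon=A_\varepsilon\circ_\Q\Q(t).
\]
This division ring is generated by $x_0,y_0,s,t$.

The ordered monomials form a basis of $\Lambda_\varepsilon$, with
multiplication computable from $\varepsilon$. Common multiples can be
found by search. Thus the word problem of $A_\varepsilon$ is uniformly
computable from $\varepsilon$. By Lemma~\ref{lem:wp}, the word problem of
$D_\varepsilon$ is uniformly arithmetical in $\varepsilon$. It follows
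that, for each sentence $\theta$, the set
\[
\Omega_\theta=\{\varepsilon:D_\varepsilon\models\theta\}
\]
is Borel.

Replacing every $y_i$ by $y_{i+1}$ shows that shifting $\varepsilon$ does
not change the isomorphism type of $D_\varepsilon$. Hence $\Omega_\theta$
is invariant under the shift. By ergodicity, its uniform Bernoulli
measure is zero or one. There are countably many sentences, so all the
$D_\varepsilon$ with $\varepsilon$ in some Borel set of measure one have
the same theory. This set has the cardinality of the continuum.

The generating tuple determines $\varepsilon$, since
$x_0y_jx_0^{-1}y_j^{-1}=\varepsilon_j$ and $y_j=s^jy_0s^{-j}$. A countable
division ring has only countably many $4$-tuples. Each isomorphism type
therefore occurs for only countably many $\varepsilon$, and the theorem
follows.
\end{proof}

\end{document}
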